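\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\vn}{\mathsf{n}}
\newcommand{\ve}{\mathsf{e}}
\newcommand{\vs}{\mathsf{s}}
\newcommand{\vw}{\mathsf{w}}
\newcommand{\eg}{\operatorname{eg}}

\begin{document}
\title{Weak diameter coloring of minor-free graphs\\ from lists of size two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Norin showed that triangle-free graphs on a fixed surface can be colored from lists of size two so that all monochromatic components have bounded weak diameter. We extend this to graphs excluding any fixed minor, and we replace the absence of triangles by a necessary and sufficient condition, the absence of wide Hex boards. It follows that weak diameter choosability equals weak diameter chromatic number for every class of graphs excluding a minor. In contrast, lists of size $c$ do not suffice for bipartite graphs of layered treewidth $c$, which settles a problem raised by Crouch and Liu.
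\end{abstract}

We consider vertex colorings in which adjacent vertices may get the same color. A \emph{monochromatic component} is a component of the subgraph induced by a color class. A coloring of a graph $G$ is a \emph{weak diameter-$\ell$ coloring} if any two vertices of the same monochromatic component are at distance at most $\ell$ in $G$. The \emph{weak diameter chromatic number} of a class $\GG$ is the least $c$ such that, for some $\ell$, all graphs in $\GG$ have weak diameter-$\ell$ colorings by $c$ colors. The \emph{weak diameter choosability} is defined in the same way, except that each vertex $v$ has to get a color from an arbitrarily prescribed list $L(v)$ of size $c$. Such a coloring is called an \emph{$L$-coloring}.

In their work on asymptotic dimension, Bonamy et al.~\cite{bonamy} proved that every class excluding a minor has weak diameter chromatic number at most three. For graphs on surfaces, Dvo\v{r}\'ak and Norin obtained a list version, and saved one color in the absence of triangles.

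\begin{theorem}[Dvo\v{r}\'ak and Norin~\cite{dn}]\label{thm-dn}
The graphs drawn on a fixed surface have weak diameter choosability at most three, and the triangle-free ones at most two.
\end{theorem}

The first of these two bounds is now known to hold more generally.

\begin{theorem}[Crouch and Liu~\cite{cl}]\label{thm-cl}
For every graph $H$, the class of $H$-minor-free graphs has weak diameter choosability at most three, and at most two if $H$ is planar.
\end{theorem}

This leaves open which classes of $H$-minor-free graphs can be colored from lists of size two when $H$ is not planar. As far as we know, the second bound of Theorem~\ref{thm-dn} has not been extended to this setting, even without lists. We answer the general question by showing that the game of Hex is the only obstruction, provided that the board is allowed to have holes.

A \emph{frame} is a simple plane graph $B$ whose outer face is bounded by a $4$-cycle $\vn\ve\vs\vw$ and whose other faces are triangles, together with a set of vertices called \emph{sinks}. We require that $\vs$ is a sink, that $\vn$, $\ve$ and $\vw$ are not, that $\vn$ is adjacent to no sink, and that $\ve$ is not adjacent to $\vw$. The vertices other than $\vn$, $\ve$, $\vw$ and the sinks are \emph{cells}. The \emph{north}, \emph{east}, \emph{west} and \emph{south sides} consist of the cells adjacent to $\vn$, to $\ve$, to $\vw$, and to a sink, respectively. Thus each sink other than $\vs$ is a hole whose rim counts as a part of the south side.

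The frame is a \emph{board in} a graph $G$ if the subgraph of $B$ induced by the cells is a subgraph of $G$. Its \emph{width} is the smaller of the distance between the north and south sides and the distance between the east and west sides. Let $b(G)$ be the maximum width of a board in $G$, with distances measured in $G$, and let $b(G)=0$ if there is no board. By the Hex lemma, $G$ has no weak diameter-$\ell$ coloring by two colors with $\ell<b(G)$. Our main result is a converse.

\begin{theorem}\label{thm-main}
For every graph $H$ and every positive integer $r$, there exists $\ell$ such that every $H$-minor-free graph $G$ with $b(G)<r$ has a weak diameter-$\ell$ $L$-coloring for every assignment $L$ of lists of size two.
\end{theorem}

Together with Theorem~\ref{thm-cl}, this determines the weak diameter choosability of every class excluding a minor. The class need not be closed under any operation.

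\begin{corollary}\label{cor-char}
Let $\GG$ be a class of $H$-minor-free graphs. The weak diameter choosability of $\GG$ equals its weak diameter chromatic number. This number is at most two if $b$ is bounded on $\GG$, and it is three otherwise.
\end{corollary}

\begin{corollary}\label{cor-appl}
The following classes have weak diameter choosability at most two:
\begin{description}
\item[(i)] for any graph $H$, the triangle-free $H$-minor-free graphs;
\item[(ii)] for any integer $r\ge0$, the plane graphs without separating triangles in which every vertex is within distance $r$ of a face of length at least four.
\end{description}
\end{corollary}

By (i), triangle-free $H$-minor-free graphs of bounded maximum degree can be colored from lists of size two with monochromatic components of bounded size. This extends the solution in~\cite{dn} of a problem of Esperet and Joret~\cite{ej}. Part (ii) gives a positive answer to the list version of~\cite[Question 6]{dn}.

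Graphs on surfaces have another well-studied generalization. A \emph{layering} is an ordered partition of the vertex set in which adjacent vertices lie in equal or consecutive parts. A graph has \emph{layered treewidth} at most $c$ if it has a layering and a tree decomposition such that each bag has at most $c$ vertices in each layer~\cite{dmw}. Crouch and Liu~\cite{cl} left open whether graphs of bounded layered treewidth have weak diameter choosability at most three. We show that neither bound of Theorem~\ref{thm-dn} extends in this direction.

\begin{theorem}\label{thm-layered}
For every integer $c\ge2$, the class of bipartite graphs of layered treewidth at most $c$ has weak diameter choosability greater than $c$.
\end{theorem}

Our proof of Theorem~\ref{thm-main} gives a poor bound on $\ell$, and we do not know whether the lower bound from the Hex lemma has the right order.

\begin{question}
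For a fixed graph $H$, does Theorem~\ref{thm-main} hold with $\ell=O(r)$?
\end{question}

Section~\ref{sec-obs} derives the two corollaries and proves Theorem~\ref{thm-layered}. Section~\ref{sec-main} proves Theorem~\ref{thm-main} assuming one lemma on planar graphs, and Sections~\ref{sec-one} and~\ref{sec-all} prove that lemma.

\section{Obstructions to weak diameter coloring}\label{sec-obs}

\subsection{Boards}

We use the Hex lemma~\cite{gale} in its usual form for triangulated disks: if the vertices of a frame are colored red and blue, with $\vn,\vs$ blue and $\ve,\vw$ red, then there is a blue path from $\vn$ to $\vs$ or a red path from $\ve$ to $\vw$. By coloring all sinks blue, we obtain the following.

\begin{observation}\label{obs-hex}
If the cells of a frame are colored red and blue, then a path of blue cells joins the north and south sides, or a path of red cells joins the east and west sides.
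\end{observation}

\begin{proof}[Proof of Corollary~\ref{cor-char}]
The weak diameter chromatic number is at most the weak diameter choosability, which is at most three by Theorem~\ref{thm-cl}. If $b$ is unbounded, then both are three by Observation~\ref{obs-hex}. Otherwise, both are at most two by Theorem~\ref{thm-main}. Each of them is at most one exactly when the components of the graphs in $\GG$ have bounded diameter.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-appl}]
We claim that for $m\ge1$, a board of width at least $2m$ in $G$ has a cell at distance at least $m$ from all four sides. Color red exactly the cells at distance $m$ from the north side. No blue path of cells joins the north and south sides, so a red one joins the east and west sides. It contains a cell at distance exactly $m$ from the west side, and this cell is as claimed.

A cell $u$ that belongs to no side forms a wheel in $G$ with its neighbors in the board. Hence $b(G)\le1$ in case (i). In case (ii), the triangles of this wheel at $u$ bound faces of $G$. Thus all faces at $u$ are triangles and all neighbors of $u$ in $G$ are cells. If some cell $v$ were at distance at least $r+1$ from all sides, then by induction on the distance, this would apply to every vertex $u$ within distance $r$ of $v$, contrary to the assumption. Hence $b(G)\le 2r+1$. In both cases Theorem~\ref{thm-main} applies.
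\end{proof}

\subsection{Bounded layered treewidth}

Suppose that a $c$-ary tree is colored from the leaves up, and that the list of each inner node consists of the colors chosen for its children. Then a monochromatic path joins the root to a leaf. We build a graph containing such a tree for every possible sequence of choices.

\begin{proof}[Proof of Theorem~\ref{thm-layered}]
Let $\tau_1,\ldots,\tau_n$ be the nodes of the complete $c$-ary tree of height $\ell$, in postorder. The vertices of $G$ are the sequences over $\{1,\ldots,c\}$ of length less than $n$. A sequence $\sigma$ of length $p-1$ \emph{represents} $\tau_p$, and for $q\le p$ we write $\sigma[q]$ for its prefix representing $\tau_q$. Join $\sigma$ to $\sigma[q]$ for each child $\tau_q$ of $\tau_p$. The heights of the represented nodes give a layering with independent layers, and so $G$ is bipartite.

The sequences form a tree under the prefix order. Let the bag of $\sigma$ consist of $\sigma$ and all $\sigma[q]$ such that $q<p$ and the parent of $\tau_q$ has index at least $p$. Every edge is contained in a bag. Each sequence lies precisely in the bags of its extensions up to a certain length, so this is a tree decomposition. If $\sigma[q]$ is in the bag of $\sigma$ and $\tau_q$ is not the root, then the parent of $\tau_q$ is $\tau_p$ or an ancestor of $\tau_p$. Hence each bag has at most $c$ vertices in each layer.

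We define ordered lists. If $\tau_p$ is a leaf, let $L(\sigma)=((p,1),\ldots,(p,c))$. Otherwise, for each child $\tau_q$ of $\tau_p$, put the $\sigma_q$-th entry of $L(\sigma[q])$ into $L(\sigma)$. These $c$ colors are distinct, since they come from leaves of disjoint subtrees.

Given an $L$-coloring, define $\sigma_1,\ldots,\sigma_{n-1}$ in turn, letting $\sigma_q$ be the position of the color of the vertex $(\sigma_1,\ldots,\sigma_{q-1})$ in its list. For every inner node $\tau_p$, the vertex $\sigma[p]$ then has the color of $\sigma[q]$ for some child $\tau_q$. Thus a monochromatic path joins layer $\ell$ to layer $0$, and its ends are at distance at least $\ell$.
\end{proof}

\section{The proof of Theorem~\ref{thm-main}}\label{sec-main}

From now on, all lists have size two. A vertex $v$ \emph{avoids} a color $a$ if it gets a color from $L(v)\setminus\{a\}$, which is always possible.

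We will often color one graph while measuring distances in another. Let $F$ be a graph and let $d$ be a metric on a set containing $V(F)$. The \emph{length} of an edge $uv$ is $d(u,v)$, and diameters of vertex sets and subgraphs are taken in $d$. A partial coloring of $F$ is \emph{$\ell$-bounded} if its monochromatic components have diameter at most $\ell$. We start with two known tools; for the first, compare~\cite{bonamy,cl}.

\begin{observation}\label{obs-add}
Let the edges of $F$ have length at most $\lambda$, and let $Z\subseteq V(F)$ be a union of $k\ge1$ sets of diameter at most $\delta$. A coloring of $F$ whose restriction to $F-Z$ is $\ell$-bounded is $k(\delta+2\ell+3\lambda)$-bounded.
\end{observation}

Indeed, a monochromatic component meeting $Z$ lies within distance $\ell+\lambda$ of $Z$, so it is covered by $k$ sets of diameter at most $\delta+2\ell+2\lambda$.

\begin{lemma}\label{lemma-ext}
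For all $w$, $\lambda$ and $\ell$, there exists $\ell'$ with the following property. If $F$ has treewidth at most $w$ and its edges have length at most $\lambda$, then every $\ell$-bounded partial $L$-coloring of $F$ extends to an $\ell'$-bounded $L$-coloring.
\end{lemma}
\begin{proof}
A special case of a theorem of Crouch and Liu~\cite[Theorem 1.4]{cl} gives $n=n(w)$ such that, in a graph of treewidth at most $w$ with lists of size two, every proper partial coloring from the lists extends to a weak diameter-$n$ coloring from the lists. Contract each monochromatic component of the given partial coloring to a precolored vertex, whose list contains its color, and apply this theorem. Undoing the contractions gives the claim with $\ell'=(n+1)\ell+n\lambda$.
\end{proof}

Next, we reduce the problem to the bags of a tree decomposition. Let $G$ be a connected graph with metric $d$ and a rooted tree decomposition $(T,\beta)$. The \emph{adhesion set} of an edge $tt'$ of $T$ is $\beta(t)\cap\beta(t')$. The \emph{torso} of $t$ is obtained from $G[\beta(t)]$ by turning the adhesion sets of the edges at $t$ into cliques. We cannot use the torsos directly, since they can contain wide boards even when $G$ is triangle-free. We therefore add fewer edges.

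For distinct vertices $u$ and $v$ in a common bag, let $t(u,v)$ be the node nearest to the root whose bag contains both. The pair $uv$ is \emph{$\lambda$-heavy} if it is contained in a set of size at least four and diameter at most $\lambda$ that lies in the adhesion set of an edge from $t(u,v)$ to one of its children. For an integer $\lambda\ge1$, let $G_\lambda$ be obtained from $G$ by adding all $\lambda$-heavy pairs as edges. Its edges have length at most $\lambda$, and $(T,\beta)$ is also a tree decomposition of $G_\lambda$. The double induction in the next proof follows Bonamy et al.~\cite{bonamy}; it was adapted to lists in~\cite{cl}.

\begin{lemma}\label{lemma-glue}
For every integer $k\ge1$ and every function $g$, there exists $\ell$ such that the following holds. Suppose that all adhesion sets have size at most $k$, and that $G_\lambda[\beta(t)]$ has a $g(\lambda)$-bounded $L$-coloring for all $\lambda$ and $t$. Then $G$ has an $\ell$-bounded $L$-coloring.
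\end{lemma}
\begin{proof}
By induction on $\eta$, we find numbers $f(\eta,\lambda)$ with the following property. If $T'$ is a subtree of $T$, and $U$ is a subset of the union of its bags with at most $\eta$ vertices in each adhesion set of $T'$, then $F=G_\lambda[U]$ has an $f(\eta,\lambda)$-bounded $L$-coloring. The lemma follows with $\ell=f(k,1)$. If $\eta=0$, then each component of $F$ lies in a bag, and we set $f(0,\lambda)=g(\lambda)$.

Let $\eta\ge1$ and $\lambda'=k(2k+1)\lambda$. Put $f_1=k(2k\lambda+2f(\eta-1,\lambda')+3\lambda')$ and $f(\eta,\lambda)=f_1+2\lambda'$. We prove a stronger claim by induction on $|V(T')|$: if $S\subseteq U$ is a set of at most $k$ vertices in the root bag of $T'$, and $Z$ is the set of vertices reachable from $S$ in at most $k$ steps in $F$, then the $L$-coloring of $Z$ can be prescribed.

The root of $T'$ and the nodes whose bags meet $Z$ form a subtree $T_0$, and every adhesion set of $T_0$ meets $Z$. Let $U_0$ consist of the vertices of $U$ in the bags of $T_0$. By induction on $\eta$, the graph $G_{\lambda'}[U_0\setminus Z]$ has an $f(\eta-1,\lambda')$-bounded $L$-coloring. By Observation~\ref{obs-add}, adding the prescribed colors gives an $f_1$-bounded coloring of $G_{\lambda'}[U_0]$.

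Consider an edge $e$ from $T_0$ to a component $T_e$ of $T'-V(T_0)$. Let $F_e$ be the subgraph of $F$ induced by the vertices in the bags of $T_e$, and let $S_e$ be the intersection of $U$ with the adhesion set of $e$. Let $Z_e$ be the set of vertices reachable from $S_e$ in at most $k$ steps in $F_e$. Each component $K$ of $F_e[Z_e]$ has diameter at most $\lambda'$.

Order the vertices of $S_e\cap V(K)$ by the depth in $T$ of the first bag that contains them. Let $Y$ consist of the first three, or of all of them if there are fewer. List the colors used on $S_e\cap V(K)$ as $a_1,\ldots,a_m$, where $a_1$ is the color repeated on $Y$ if there is one. For $1\le p\le m$, let the vertices of $K$ that are exactly $p$ steps from $S_e$ in $F_e$ avoid $a_p$. Color the rest of $K$ arbitrarily. Having done this for all $K$, extend the coloring from $Z_e$ to $F_e$ by the induction hypothesis for $T_e$.

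A path of color $a_p$ in $F_e$ starting in $S_e\cap V(K)$ stays fewer than $p$ steps from $S_e$, and hence it stays in $K$. Suppose that it joins two vertices $u,v\in S_e$ and that its interior is non-empty and disjoint from $S_e$. Then $p>1$, and so $u$ and $v$ are not both in $Y$. By the choice of $Y$, the set $Y\cup\{u,v\}$ has size at least four and lies in all bags from $t(u,v)$ down to the root of $T_e$. Thus $uv$ is an edge of $G_{\lambda'}$.

Consequently, if a monochromatic component of $F$ meets $U_0$, then its vertices in $U_0$ lie in a single monochromatic component of $G_{\lambda'}[U_0]$, and its other vertices are within distance $\lambda'$ of them. Its diameter is thus at most $f_1+2\lambda'$. Every other monochromatic component is contained in some $F_e$.
\end{proof}

To color a bag, we cut it into pieces of bounded treewidth. The next lemma provides the cuts and is the main part of the argument. In a connected graph with a root $o$, the \emph{level} of a vertex is its distance from $o$.

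\begin{lemma}\label{lemma-barrier}
For every positive integer $r$, there exist positive integers $W$ and $\ell$ with the following property. Let $G$ be a connected rooted planar graph, in which all distances are measured. Let $F$ be a subgraph of $G$ with no board of width at least $r$, let $L$ assign lists of size two to its vertices, and let $p\ge1$ be an integer. Then $F$ has an $\ell$-bounded partial $L$-coloring such that no $L$-coloring of $F$ extending it has a monochromatic path from level $p$ to level $p+W$.
\end{lemma}

We prove it in Sections~\ref{sec-one} and~\ref{sec-all}. We also need the structure theorem of Robertson and Seymour, in the following form.

\begin{theorem}[{Diestel et al.~\cite[Theorem 4]{dkmw}}]\label{thm-struct}
For every graph $H$, there exists $k\ge1$ such that every $H$-minor-free graph has a rooted tree decomposition in which each node $t$ satisfies the following. There is a set $A\subseteq\beta(t)$ of size at most $k$ whose deletion from the torso of $t$ leaves a graph $G_0\cup G_1\cup\ldots\cup G_s$ with $s\le k$, where:
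\begin{itemize}
\item $G_0$ is drawn on a surface of Euler genus at most $k$, avoiding $s$ disjoint open disks, and the \emph{vortices} $G_1,\ldots,G_s$ are pairwise disjoint.
\item The drawing meets the boundary of the $i$-th disk exactly in the vertices $u_1,\ldots,u_m$ of $G_0\cap G_i$, in this order. The graph $G_i$ has a path decomposition with $m$ bags of size at most $k$, the $j$-th of which contains $u_j$.
\item The adhesion set of the edge from $t$ to its parent is contained in $A$. The adhesion set of an edge from $t$ to a child, with $A$ removed, has size at most three or lies in a vortex.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We can assume that $G$ is connected. Let $d$ be its metric, and take a decomposition from Theorem~\ref{thm-struct}; its adhesion sets have size at most $k$. Fix $\lambda$ and a node $t$. By Lemma~\ref{lemma-glue}, it suffices to color $G_\lambda[\beta(t)]$ so that the monochromatic components have bounded diameter. Here and in the rest of the proof, the bounds may depend on $k$, $r$ and $\lambda$.

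Let $A,G_0,\ldots,G_s$ be as in Theorem~\ref{thm-struct}, and let $\Omega$ be the set of vertices of the vortices. Consider a $\lambda$-heavy pair $uv$ in $\beta(t)$. If $t(u,v)\ne t$, then $u$ and $v$ lie in the adhesion set of the edge to the parent, and so in $A$. Otherwise, the set witnessing that $uv$ is heavy meets $A\cup\Omega$. In either case $uv$ is an edge of the torso, and both its ends are within distance $\lambda$ of $A\cup\Omega$.

Let $\mu=\lambda+r$, and let $F$ be obtained from $G_\lambda[\beta(t)]$ by deleting the vertices within distance $\mu$ of $A$. By Observation~\ref{obs-add}, it suffices to color $F$.

Construct a graph $\Gamma$ from $G_0$ as follows. Replace each edge $uv$ by a path with $d(u,v)$ edges. Add a root $o$ adjacent to all of $\Omega\cap V(G_0)$, and to one vertex of each component disjoint from $\Omega$. The Euler genus $\eg(\Gamma)$ is at most $3k$, since the disks can be joined using at most $k$ handles and bridges do not affect the Euler genus. A path in $\Gamma-o$ between $u,v\in V(G_0)$ has at least $d(u,v)$ edges. We take levels in $\Gamma$, and give all vertices of $\Omega$ level $1$.

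Let $v\in V(F)$ have level greater than $\mu+1$, and let $u\in\beta(t)$ satisfy $d(u,v)\le\mu$. The vertices of $\beta(t)$ on a shortest path from $v$ to $u$ in $G$ form a path in the torso, whose edges have total length $d(u,v)$. This path misses $A$. Until it first meets $\Omega$, it uses only edges of $G_0$, and so corresponds to a path of the same length in $\Gamma$. Given the level of $v$, it therefore never meets $\Omega$. We conclude that $d(v,A\cup\Omega)>\mu$ and that the distance from $u$ to $v$ in $\Gamma$ is at most $d(u,v)$. In particular, every edge of $F$ at $v$ is an edge of both $G$ and $\Gamma$.

We claim that any bounded number of consecutive levels induce a subgraph of $F$ of bounded treewidth. We use the fact that graphs of bounded Euler genus and bounded radius have bounded treewidth~\cite{eppstein}. If all the levels exceed $\mu+1$, apply this fact after contracting the earlier levels of $\Gamma$ and deleting the later ones. Otherwise, the subgraph is a minor of the union of the vortices with a bounded number of initial levels of $\Gamma$, and we argue as in~\cite{grohe}. Add to these levels the path $u_1\ldots u_m$ along each disk, and take a tree decomposition of bounded width. Then replace each $u_j$ in every bag by the $j$-th bag of its vortex. The result is a tree decomposition of the union, of bounded width.

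Let $W$ and $\ell$ be given by Lemma~\ref{lemma-barrier}, and put $p=\mu+\ell+2$ and $M=W+2p$. For $q\ge0$, let $B_q$ be the subgraph of $\Gamma$ induced by the levels at most $qM$. Let $\Gamma_q=B_{q+1}/B_q$, rooted at the contracted vertex. We have
$$\eg(B_{q+1})\ge\eg(B_q)+\eg(\Gamma_q).$$
To see this, take an optimal drawing of $B_{q+1}$ and replace a regular neighborhood of $B_q$ by a sphere with the same number of holes. The Euler genus drops by at least $\eg(B_q)$, and the contracted vertex can be drawn in this sphere. Hence all but at most $3k$ of the graphs $\Gamma_q$ are planar.

Let $F_q$ be the subgraph of $F$ induced by the levels from $qM+p$ to $qM+p+W$. It is a subgraph of both $\Gamma_q$ and $G$. The paths with fewer than $p$ edges starting in $F_q$ are the same in $\Gamma$ and in $\Gamma_q$, and they miss the root. Thus, if $d_q$ is the metric of $\Gamma_q$ and $u,v\in V(F_q)$, then
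$$d(u,v)<r\ \Rightarrow\ d_q(u,v)<r\qquad\text{and}\qquad d_q(u,v)\le\ell\ \Rightarrow\ d(u,v)\le\ell.$$
By the first implication, $F_q$ has no board of width at least $r$ in the metric $d_q$. Whenever $\Gamma_q$ is planar, apply Lemma~\ref{lemma-barrier} to $\Gamma_q$ and $F_q$. By the second implication, the resulting partial coloring is $\ell$-bounded in $d$. Extend it to $F_q$ by Lemma~\ref{lemma-ext}. The graphs $F_q$ are pairwise non-adjacent, so we obtain a partial coloring of $F$ with monochromatic components of bounded diameter.

Let $F'$ be obtained from $F$ by deleting the edges whose ends have received two different colors. Every path in $F'\cap F_q$ with $\Gamma_q$ planar is monochromatic, and so it does not join the first and the last level of $F_q$. Hence each component of $F'$ lies in at most $(3k+2)M$ consecutive levels, and $F'$ has bounded treewidth. Extend the coloring to $F'$ by Lemma~\ref{lemma-ext}. Its monochromatic components in $F$ are the same as in $F'$, which finishes the proof.
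\end{proof}

\section{The planar case: one component}\label{sec-one}

We turn to Lemma~\ref{lemma-barrier}. We can assume that $G$ has at least three vertices, and moreover that it is a triangulation of the sphere. Indeed, consider a face with boundary walk $v^0_1\ldots v^0_m$. Draw in it nested cycles $v^a_1\ldots v^a_m$ for $a=1,\ldots,m$, join $v^a_t$ to $v^{a-1}_t$ and $v^{a-1}_{t+1}$, and add a vertex adjacent to the whole last cycle. This does not change the distances between the old vertices.

We can also assume that $F$ is spanning, by adding isolated vertices with arbitrary lists. This creates no board of width at least $r$. To see this, consider a cell adjacent to no other cell, in a board of positive width. It is not adjacent to $\vn$, as otherwise it would be adjacent to both $\ve$ and $\vw$. So it can be declared a sink without decreasing the width.

From now on, $d$ is the metric of $G$, and \emph{bounded} means bounded by a function of $r$. We use the standard fact that a minimal set separating two vertices of a triangulation of the sphere induces a cycle, and that its deletion leaves exactly one component on each side.

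Fix a breadth-first search tree rooted at $o$. The \emph{vertical path} from a vertex is its path to $o$ in this tree. For $i\ge1$, an \emph{$i$-component} is the vertex set $K$ of a component of the subgraph induced by the levels greater than $i$. The neighborhood of $K$ lies in level $i$ and is a minimal set separating $K$ from $o$, so it induces a cycle $C_K$.

Let $c_1,\ldots,c_m$, where $m\ge2$, be distinct vertices in cyclic order on $C_K$. Their vertical paths divide the side of $C_K$ not containing $K$ into $m$ regions, whose closures we call \emph{sectors}. The $t$-th sector is a disk bounded by the \emph{arc} of $C_K$ from $c_t$ to $c_{t+1}$ and by the tree path between these two vertices.

Put $\rho=2r+9$. For the rest of this section, fix $i\ge\rho$ and an $i$-component $K$, and let $h(v)=d(v,K)$. A vertex $v$ is \emph{near} if $1\le h(v)\le\rho$. Along a vertical path from $C_K$, the function $h$ takes the values $1,2,\ldots,i+1$. For $1\le\alpha\le\rho$, let $S_\alpha$ be the vertex set of the component containing $o$ of the subgraph induced by the vertices with $h>\alpha$. It contains all vertices of level at most $i-\alpha$.

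\begin{lemma}\label{lemma-one}
There exists a positive integer $\ell_0$, depending only on $r$, such that the following statements hold.
\begin{description}
\item[(a)] Every component of the subgraph induced by the vertices with $h>\rho$, other than $S_\rho$, has a neighborhood of diameter at most $\ell_0$.
\item[(b)] There is a set $D_K$ of near vertices that meets every path in $F$ from $K$ to $S_\rho$, such that the components of $F[D_K]$ have diameter at most $\ell_0$.
\item[(c)] There is an $\ell_0$-bounded partial $L$-coloring $\varphi_K$ of $F$, defined only on near vertices, no extension of which has a monochromatic path from $K$ to $S_\rho$.
\end{description}
\end{lemma}

To prepare for the proof, choose $c_1,\ldots,c_m$ in cyclic order on $C_K$ so that cyclically consecutive ones are at distance at least $3\rho$, with $m$ maximum. If no such sequence exists, then $C_K$ has diameter less than $3\rho$. Otherwise, by maximality, each vertex of an arc is within distance $3\rho$ of one of its ends, so every arc has bounded diameter. We call $K$ \emph{large} if the sequence exists and $m\ge10$. If $K$ is not large, then the set of all near vertices has bounded diameter.

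Suppose that $K$ is large. We call the vertical path $P_t$ from $c_t$ a \emph{spoke}. Two facts about the spokes and sectors will be used repeatedly.
\begin{description}
\item[(S1)] Each vertex of a sector is joined to its arc by a path in the sector along which $h$ decreases. In particular, the near vertices of a sector form a set of bounded diameter.
\item[(S2)] No near vertex lies on two spokes.
\end{description}
For (S1), follow a shortest path to $K$ until it hits the boundary of the sector, and then follow a spoke if necessary. For consecutive spokes, (S2) is clear from the choice of the vertices $c_t$. Suppose that non-consecutive spokes $P_t$ and $P_{t'}$ share a near vertex. Together with a path through $K$, they contain a cycle on which $h\le\rho$ and which separates $c_{t-1}$ from $c_{t+1}$. One of $P_{t-1}$ and $P_{t+1}$ meets this cycle on its way to $o$. It then contains the vertex of $P_t$ with $h=\rho$, a contradiction.

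The absence of wide boards is used only in the next lemma.

\begin{lemma}\label{lemma-draw}
Suppose that $K$ is large. Let $\alpha\ge1$ and $\gamma=\alpha+r+1<\rho$ be integers. There exists a set $D$ of vertices with $\alpha<h\le\gamma+1$ such that each component of $F[D]$ meets at most one spoke, and $D$ meets every path in $F$ from a vertex with $h\le\alpha$ to $S_\gamma$.
\end{lemma}
\begin{proof}
Consider the subgraph of $G$ drawn in the $t$-th sector. Contract the vertices with $h\le\alpha$ to a vertex $\vn$; they induce a connected subgraph by (S1). Contract the parts of $P_t$ and $P_{t+1}$ with $\alpha<h\le\gamma$ to vertices $\vw$ and $\ve$. Contract each component induced in the sector by the vertices with $h>\gamma$ to a sink. One of the sinks, $\vs$, contains all spoke vertices of the sector with $h>\gamma$. Keeping loops and parallel edges, we obtain a plane multigraph $M$ with outer cycle $\vn\ve\vs\vw$ and inner faces of length at most three.

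Among the connected subgraphs of $M$ that contain the outer cycle and have inner faces of length at most three, let $B$ have the fewest edges. Every cycle of length at most three in $B$ bounds an inner face, as otherwise we could delete its interior. It follows that $B$ is simple, since a loop or one of two parallel edges could then be deleted. Thus $B$ is a frame. Its north side has $h=\alpha+1$ and its south side has $h=\gamma$. Its west and east sides are within distance $\rho$ of $c_t$ and $c_{t+1}$, respectively. Hence $B$ has width at least $r$, and so some edge $uv$ between two of its cells does not belong to $F$.

Let $uvx$ and $uvy$ be the faces of $B$ at this edge. Replace $uv$ by a new vertex adjacent to $u,x,v,y$, and add another new vertex adjacent to $\vn,\ve,\vs,\vw$. In the resulting triangulation, a set of at most three vertices separating the new vertices would form a triangle of $B$ with the edge $uv$ inside it, which is impossible. By Menger's theorem, $B$ contains four disjoint paths from $\{u,x,v,y\}$ to $\{\vn,\ve,\vs,\vw\}$. By planarity, they link $u$ and $v$ to opposite vertices of the outer cycle, and likewise $x$ and $y$.

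Color the paths containing $\ve$ and $\vw$ red, and the other two blue. Give the vertices of $M$ inside the cycle $uxvy$ the color of $x$, and color the rest of $M$ arbitrarily. Then no monochromatic path in $M-uv$ joins opposite vertices of the outer cycle. Indeed, a path in the color of $x$ cannot cross the path formed by $uv$ and the two paths at $u$ and $v$. A path in the color of $u$ uses no edge inside $uxvy$, so it cannot cross the curve formed by the two paths at $x$ and $y$ and an arc inside $uxvy$.

Let $D_t$ consist of the vertices of the sector that have $h\le\gamma+1$ and whose image in $M$ is red, and let $D=\bigcup_tD_t$. On each spoke, $D$ contains exactly the vertices with $\alpha<h\le\gamma$, and so $D$ meets the $t$-th sector exactly in $D_t$. A minimal path in $F[D]$ between distinct spokes would be drawn in one sector, and would give a red walk from $\vw$ to $\ve$ in $M-uv$. This proves the first assertion.

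Now consider a minimal path in $F-D$ from a vertex with $h\le\alpha$ to $S_\gamma$. It has no internal vertex in $K$, on $C_K$ or on a spoke, so it is drawn in one sector. Its last vertex belongs to $\vs$, since a path from it to $o$ in $S_\gamma$ reaches a spoke before leaving the sector. The path enters each sink at a vertex with $h=\gamma+1$, so it enters no red sink. Thus it gives a blue walk from $\vn$ to $\vs$ in $M-uv$, a contradiction.
\end{proof}

By letting $D$ avoid a color, we can stop the paths of that one color. However, the number of colors in the lists is not bounded. The next lemma stops all of them at once, at the cost of possibly creating long monochromatic paths around $K$. Put $j=r+5$.

\begin{lemma}\label{lemma-xy}
Let $X$ be the neighborhood of $S_j$. There exist a set $Y\subseteq S_j$ of vertices with $h=j+1$ and an $L$-coloring $\varphi$ of $X\cup Y$ such that
\begin{description}
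\item[(i)] every path in $G$ from $X$ to $S_{j+1}$ meets $Y$, and
\item[(ii)] every path in $G$ from $X$ to $Y$ with no internal vertex in $X\cup Y$ has ends of different colors.
\end{description}
\end{lemma}
\begin{proof}
The vertices of $X$ have $h=j$ and form a minimal set separating $K$ from $o$. Hence $X$ induces a cycle bounding a disk $\Delta$ whose interior vertices are exactly those of $S_j$. Let $Y_0$ be the set of vertices of $S_j$ with a neighbor in $X$. Let $J$ consist of the cycle $G[X]$, the vertices of $Y_0$ with at least two neighbors in $X$, and the edges from these vertices to $X$. The graph $J$ is $2$-connected, and $S_{j+1}$ lies in one of its faces $f\subseteq\Delta$, bounded by a cycle $C$.

For each edge of $G[X]$, the incident face of $G$ in $\Delta$ is a face of $J$ different from $f$. Hence $C$ alternates between $X$ and $Y_0$. For $y\in V(C)\cap Y_0$, the two edges of $C$ at $y$ split $\Delta$ into two closed disks; call the one not containing $f$ the \emph{pocket} of $y$. The pockets cover $\Delta\setminus f$, and each vertex of $X\setminus V(C)$ lies in exactly one of them.

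Let $Y$ consist of the vertices of $Y_0$ on $C$ or inside $f$. On a path from $X$ to $S_{j+1}$, the last vertex in $X\cup Y_0$ belongs to $Y_0$, and the rest of the path lies in $f$. This proves (i).

Color $C$ properly, which is possible since even cycles are $2$-choosable~\cite{ert}. Let each vertex of $X\setminus V(C)$ in the pocket of $y$ avoid $\varphi(y)$. Let each vertex of $Y$ inside $f$ avoid the color of its unique neighbor in $X$. Consider a path as in (ii). If its first edge lies in the closure of $f$, then this edge is the whole path and its ends have different colors. Otherwise, the path lies in the pocket of some vertex $y$ and ends in $y$. No vertex of $X$ in this pocket has the color $\varphi(y)$, so (ii) holds.
\end{proof}

We now break the long monochromatic paths in $X$ and $Y$ by uncoloring some vertices. Each uncolored vertex lets only one color through, and we stop that color using Lemma~\ref{lemma-draw}.

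\begin{proof}[Proof of Lemma~\ref{lemma-one}]
Let $X$, $Y$ and $\varphi$ be as in Lemma~\ref{lemma-xy}. If $K$ is not large, then (a) is clear, and we take $D_K=V(C_K)$ and $\varphi_K=\varphi$. Suppose that $K$ is large. A component as in (a) is disjoint from the spokes, so it lies inside a sector, and (a) follows from (S1).

Let $D^-$ and $D^+$ be the sets from Lemma~\ref{lemma-draw} for $\alpha=1$ and $\alpha=j+2$, that is, for $\gamma=j-3$ and $\gamma=\rho-1$. The vertices of $D^-$ have $2\le h\le j-2$, and those of $D^+$ have $j+3\le h\le\rho$. In particular, they have no neighbors in $X\cup Y$. Each component of $F[D^-]$ lies in two consecutive sectors, so (b) holds with $D_K=D^-$.

It remains to prove (c). Each spoke $P_t$ meets $X$ in exactly one vertex $x_t$ and $Y$ in exactly one vertex $y_t$. For $t=3,8,13,\ldots$ with $t+2\le m$, the \emph{box} at $t$ is the union of the four sectors between $P_{t-2}$ and $P_{t+2}$. By (S2), distinct boxes have no near vertex in common. Call the boxes alternately \emph{$X$-boxes} and \emph{$Y$-boxes}. We obtain $\varphi_K$ from $\varphi$ by the following modifications.
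\begin{itemize}
\item Suppose that the box at $t$ is an $X$-box and $\varphi(x_{t-2})=\varphi(x_t)=\varphi(x_{t+2})$. Let $a$ be the other color in $L(x_t)$. Uncolor $x_t$. Let the vertices of $D^-$ in the box, and the vertices of $P_{t-2}\cup P_{t+2}$ with $h<j$, avoid $a$.
\item Suppose that the box at $t$ is a $Y$-box and $\varphi(y_{t-2})=\varphi(y_t)=\varphi(y_{t+2})$. Let $a$ be the other color in $L(y_t)$. Uncolor $y_t$. Let the vertices of $D^+$ in the box, and the vertices of $P_{t-2}\cup P_{t+2}$ with $j+1<h\le\rho$, avoid $a$.
\end{itemize}

We first bound the monochromatic components of $\varphi_K$. An edge between colored vertices with $h=j$ and $h=j+1$ joins $X$ to $Y$, and so its ends have different colors. Thus each monochromatic component has either $h\le j$ throughout or $h>j$ throughout.

We claim that no monochromatic path with $h\le j$ crosses an $X$-box from $P_{t-2}$ to $P_{t+2}$. If the box was not modified, such a path would contain $x_{t-2}$, $x_t$ and $x_{t+2}$, which do not all have the same color. If it was modified, the path would meet $P_t$ in a vertex of $D^-$. The component of $F[D^-]$ containing this vertex meets no other spoke, so it and its neighbors lie in the two sectors at $P_t$. Hence no other colored vertex is adjacent to it in $F$, and the path cannot leave it. This proves the claim. In the same way, no monochromatic path with $h>j$ crosses a $Y$-box. Each monochromatic component therefore lies in a bounded number of consecutive sectors, and has bounded diameter by (S1).

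Now suppose that in some extension of $\varphi_K$, a path $Q$ in $F$ from $K$ to $S_\rho$ is monochromatic, of color $a$. Split the vertices of $Q$ in $X\cup Y$, in their order along $Q$, into maximal \emph{runs} contained in $X$ or in $Y$. The first run is in $X$, and by Lemma~\ref{lemma-xy}(i) the last one is in $Y$. Call a run \emph{special} if it contains a vertex $v$ with $\varphi(v)\ne a$. Such a vertex was uncolored in a box, and $a$ is the color avoided in that box. By Lemma~\ref{lemma-xy}(ii), at least one of any two consecutive runs is special.

Consider a special run in $X$, with the vertex $v=x_t$. Follow $Q$ from $x_t$ in either direction until it first meets $Y$. It cannot reach $S_{j+1}$, by Lemma~\ref{lemma-xy}(i). It cannot use a vertex of $P_{t-2}\cup P_{t+2}$ with $h\le j$, as these do not have color $a$. It cannot reach $C_K$ within the box, since $x_t\in S_{j-3}$ and so it would meet $D^-$ there. Hence it stays in the box until it meets $Y$. Thus the run is not the first one, and both neighboring runs have a vertex in this $X$-box.

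Consider a special run in $Y$, with the vertex $v=y_t$. Follow $Q$ from $y_t$ in either direction until it first meets $X$. Before that, it stays in $S_j$. It cannot use a vertex of $P_{t-2}\cup P_{t+2}$ with $j<h\le\rho$. It cannot reach $S_{\rho-1}$ within the box, as it would meet $D^+$ there. Hence it stays in the box until it meets $X$. Thus the run is not the last one, and it lies entirely in this $Y$-box.

Since distinct boxes share no near vertex, two consecutive runs cannot both be special. So special and non-special runs alternate. The first run is not special, and therefore all runs in $Y$ are special, including the last one. This is a contradiction.
\end{proof}

\section{The planar case: all components}\label{sec-all}

The colorings $\varphi_K$ for different $i$-components can interfere with each other. We show that for each $K$ it suffices to discard the part of $\varphi_K$ in one ball, and then we repair the damage at later levels. Put $R=2\rho+2$, and assume throughout that $i>R$.

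\begin{lemma}\label{lemma-sep}
One can choose a vertex $z_K\in V(C_K)$ for each $i$-component $K$ so that the sets
$$U_K=\{v: d(v,K)\le\rho\text{ and }d(v,z_K)\ge R\}$$
are pairwise disjoint and non-adjacent.
\end{lemma}
\begin{proof}
In the plane graph induced by the levels at most $i$, each $K$ lies in its own face $f_K$, bounded by $C_K$. The edges of this graph outside the search tree form a spanning tree of its dual. Root the dual tree at a face incident with $o$. Let $e_K\in E(C_K)$ be the edge leading from $f_K$ to its parent, and let $z_K$ be an end of $e_K$.

Suppose that $u\in U_K$ and $u'\in U_{K'}$ are equal or adjacent, where $K\ne K'$. By symmetry, we can assume that $f_{K'}$ is not a descendant of $f_K$. Then the fundamental cycle of $e_K$ in the search tree separates $K$ from $K'$. It therefore contains a vertex $y$ of a shortest path from $u$ to $K$ or from $u'$ to $K'$. This vertex has level at least $i+1-\rho$ and lies on the vertical path from an end of $e_K$, so $d(y,z_K)\le\rho$. Since $d(u,y)\le\rho+1$, we get $d(u,z_K)<R$, a contradiction.
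\end{proof}

We first combine the sets $D_K$. Put $R'=R+\ell_0$.

\begin{lemma}\label{lemma-level}
There is a set $D(i)$, contained in the levels from $i-R'$ to $i+R'$, that meets every path in $F$ between these two levels, such that the components of $F[D(i)]$ have bounded diameter.
\end{lemma}
\begin{proof}
Let $D(i)$ be the union over all $i$-components $K$ of the sets
$$U_K\cap\bigl(D_K\cup\{v:d(v,z_K)\le R'\}\bigr).$$
The components of $F[D(i)]$ have bounded diameter by Lemma~\ref{lemma-sep} and Observation~\ref{obs-add}, applied with a single color.

A path in $F$ from level $i-R'$ to level $i+R'$ ends in $K\cap U_K$ for some $K$. In the notation of Section~\ref{sec-one} for this $K$, it starts in $S_\rho$. After its last visit to $S_\rho$, it contains a vertex $v\in D_K$. If $v\in U_K$, we are done. Otherwise, let $v'$ be the first vertex after $v$ that belongs to $U_K$, and let $v''$ be the last vertex before $v'$ with $h(v'')\le\rho$. Since $v''\notin U_K$, we have $d(v'',z_K)<R$. The vertices $v'$ and $v''$ are adjacent, or they are both neighbors of one component as in Lemma~\ref{lemma-one}(a). Hence $d(v',z_K)\le R'$ and $v'\in D(i)$.
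\end{proof}

Next, we show that only boundedly many colors can reach a given $(i+R)$-component $K'$ through a discarded ball. A \emph{$K'$-crossing} is a path in $G$ from level $i-R$ to $C_{K'}$ that contains no vertex of $K'$ and no vertex of level less than $i-R$.

\begin{lemma}\label{lemma-leaks}
Let $K'$ be an $(i+R)$-component, let $z$ be a vertex of level $i$, and let $B=\{v:d(v,z)<R\}$. There is a set $Z$ of bounded size that meets every $K'$-crossing meeting $B$.
\end{lemma}
\begin{proof}
Let $c_1,\ldots,c_m$ be all the vertices of $C_{K'}$, in cyclic order. Let $V_t$ consist of the $2R+1$ vertices of level at least $i-R$ on the vertical path from $c_t$. If $B$ meets no $V_t$, then it lies inside a sector, say the $t$-th one, and we take $Z=V_t\cup V_{t+1}$.

Otherwise, for each $t$ such that $V_t$ meets $B$, choose a walk $W_t$ of bounded length from $c_t$ to $z$ in $V_t\cup B$. Puncture the sphere at $o$ and at a vertex of $K'$. Call a closed walk missing $K'$ and the levels less than $i-R$ \emph{odd} if its winding number in the resulting annulus is odd. The cycle $C_{K'}$ is odd. An odd walk meets every $K'$-crossing, since the crossing extends to a path between the punctures using only $K'$ and the levels less than $i-R$.

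If for some $t$ the walks $W_t$ and $W_{t+1}$ exist and form an odd walk with the edge $c_tc_{t+1}$, let $Z$ be its vertex set. Suppose that there is no such $t$. Winding numbers add up and $C_{K'}$ is odd, so some $V_t$ misses $B$. Let $c_p,\ldots,c_q$ be a maximal sequence of consecutive vertices whose sets $V_t$ meet $B$. By additivity again, $W_p$, $W_q$ and the walk $c_qc_{q+1}\ldots c_{p-1}c_p$ form an odd walk. Let $Z$ consist of $V_{p-1}$, $V_{q+1}$ and the vertices of $W_p$ and $W_q$.

A $K'$-crossing $Q$ disjoint from $Z$ contains a vertex of $C_{K'}$ strictly between $c_{q+1}$ and $c_{p-1}$ on this odd walk. The tree path between $c_{q+1}$ and $c_{p-1}$ and a path through $K'$ form a cycle that is disjoint from $Q$ and separates $Q$ from $c_p$. This cycle misses $B$. It also misses the part of the vertical path from $c_p$ up to its first vertex in $B$, as otherwise $V_{p-1}$ or $V_{q+1}$ would meet $B$. Hence $B$ lies on the same side as $c_p$, and $Q$ misses $B$.
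\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma-barrier}]
Let $i=p+R$. For each $i$-component $K$, use the restriction of $\varphi_K$ to $U_K$. By Lemma~\ref{lemma-sep}, this defines an $\ell_0$-bounded partial coloring. It colors only vertices of level at most $i+\rho$.

Each $(i+R)$-component $K'$ is contained in an $i$-component $K$. Let $Z(K')$ be the set from Lemma~\ref{lemma-leaks} for $K'$ and $z_K$. Choose colors $a_1(K'),\ldots,a_n(K')$ that include all colors in the lists of the vertices of $Z(K')$; here $n$ depends only on $r$. For $q=1,\ldots,n$, put $i_q=i+q(2R'+2)$, and for each $K'$ let the vertices of $D(i_q)\cap K'$ avoid $a_q(K')$. By their levels, the sets $D(i_q)$ are disjoint from and non-adjacent to each other and to the vertices colored earlier. Hence the monochromatic components still have bounded diameter.

Put $W=R+(n+1)(2R'+2)$. Suppose that in some extension, a path $Q$ in $F$ from level $p$ to level $p+W$ is monochromatic. It ends in an $(i+R)$-component $K'$, contained in an $i$-component $K$. The path $Q$ contains a $K'$-crossing, which joins $K$ to the set $S_\rho$ defined for $K$. Our coloring agrees with $\varphi_K$ wherever $\varphi_K$ is defined, except possibly at distance less than $R$ from $z_K$. By Lemma~\ref{lemma-one}(c), the crossing therefore contains a vertex at distance less than $R$ from $z_K$. So it meets $Z(K')$, and the color of $Q$ is $a_q(K')$ for some $q$.

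After its last visit to level $i+R$, the path $Q$ stays in $K'$ and passes from level $i_q-R'$ to level $i_q+R'$. By Lemma~\ref{lemma-level}, it contains a vertex of $D(i_q)\cap K'$. This vertex avoids $a_q(K')$, a contradiction.
\end{proof}

\begin{thebibliography}{10}

\bibitem{bonamy}
M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H.~Liu, F.~Pirot, and A.~Scott, \emph{Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces}, J. Eur. Math. Soc., 26 (2024), pp.~3739--3791.

\bibitem{cl}
J.~Crouch and C.-H.~Liu, \emph{Weak diameter choosability of graphs with an excluded minor}, arXiv:2310.17795.

\bibitem{dkmw}
R.~Diestel, K.~Kawarabayashi, T.~M\"uller, and P.~Wollan, \emph{On the excluded minor structure theorem for graphs of large tree-width}, J. Combin. Theory Ser. B, 102 (2012), pp.~1189--1210.

\bibitem{dmw}
V.~Dujmovi\'c, P.~Morin, and D.~R. Wood, \emph{Layered separators in minor-closed graph classes with applications}, J. Combin. Theory Ser. B, 127 (2017), pp.~111--147.

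\bibitem{dn}
Z.~Dvo\v{r}\'ak and S.~Norin, \emph{Weak diameter coloring of graphs on surfaces}, arXiv:2111.07147.

\bibitem{eppstein}
D.~Eppstein, \emph{Diameter and treewidth in minor-closed graph families}, Algorithmica, 27 (2000), pp.~275--291.

\bibitem{ert}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor, \emph{Choosability in graphs}, Congr. Numer., 26 (1980), pp.~125--157.

\bibitem{ej}
L.~Esperet and G.~Joret, \emph{Colouring planar graphs with three colours and no large monochromatic components}, Combin. Probab. Comput., 23 (2014), pp.~551--570.

\bibitem{gale}
D.~Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly, 86 (1979), pp.~818--827.

\bibitem{grohe}
M.~Grohe, \emph{Local tree-width, excluded minors, and approximation algorithms}, Combinatorica, 23 (2003), pp.~613--632.

\end{thebibliography}

\end{document}
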